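\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Half-exact crossed products are exact]{A short proof that half-exact crossed products are exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group. Buss, Echterhoff, and Willett proved that half-exactness and exactness of a crossed-product functor for $G$ are equivalent to each other, and to an analogue of property $C'$ of Archbold and Batty. We give a short proof of their theorem in its full generality. The point is that, for a half-exact functor, whether a nondegenerate covariant representation $(\pi,u)$ of a $G$-algebra $A$ integrates to the crossed product depends only on $u$ and the von Neumann algebra $\pi(A)''$.
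\end{abstract}

\maketitle

\section{Introduction}

An action of a locally compact group $G$ on a $C^*$-algebra $A$ gives rise to a convolution algebra $C_c(G,A)$, which often has many $C^*$-completions. A \emph{crossed-product functor} $\rtimes_\mu$ selects for every such action a completion $A\rtimes_\mu G$, in a $C^*$-norm satisfying
$$\|F\|_r\leq \|F\|_\mu\leq\|F\|_{\max}\quad\text{for all }F\in C_c(G,A),$$
in such a way that composition with any equivariant $*$-homomorphism $\phi:A\to B$ extends to a $*$-homomorphism $\phi\rtimes G:A\rtimes_\mu G\to B\rtimes_\mu G$ (see \cite{BEW16}). These functors drew wide attention when Baum, Guentner, and Willett \cite{BGW} reformulated the Baum-Connes conjecture using a functor that is \emph{exact}. This means that every equivariant extension $0\to J\to C\xrightarrow{q}A\to 0$ descends to an exact sequence
$$0\to J\rtimes_\mu G\to C\rtimes_\mu G\xrightarrow{q\rtimes G} A\rtimes_\mu G\to 0.$$

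Exactness asks for two things: the map $J\rtimes_\mu G\to C\rtimes_\mu G$ must be injective, and the kernel of $q\rtimes G$ must be the closure of $C_c(G,J)$ in $C\rtimes_\mu G$. A functor that meets the second requirement for all extensions is called \emph{half-exact}. The construction of the smallest exact functor by Buss, Echterhoff, and Willett \cite{BEW18} yields at first only a half-exact one. Their main theorem \cite[Theorem 3.5]{BEW18} shows that this is enough.

\begin{theorem}[see Theorem \ref{main}]
For any locally compact group $G$ and any crossed-product functor $\rtimes_\mu$ for $G$, the following are equivalent:
\begin{enumerate}
\item $\rtimes_\mu$ is half-exact;
\item every faithful nondegenerate representation of any $A\rtimes_\mu G$ induces a canonical $*$-homomorphism $A''_c\rtimes_\mu G\to (A\rtimes_\mu G)''$;
\item for every $G$-algebra $A$, there is a canonical $*$-homomorphism $A^{**}_c\rtimes_\mu G\to(A\rtimes_\mu G)^{**}$;
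\item $\rtimes_\mu$ is exact.
\end{enumerate}
\end{theorem}

\noindent
Here the subscript $c$ denotes the part on which the action is norm continuous.

Condition (3) is modelled on property $C'$ of Archbold and Batty \cite{AB}. Matsumura \cite{Mat} proved that (4) implies (3) for reduced crossed products by discrete groups, by adapting the proof that exact $C^*$-algebras have property $C'$ \cite[Proposition 9.2.7]{BO}. The proof in \cite{BEW18}, which is the only proof of the general theorem that we know of, continues along this line. It forms the algebra of all bounded strong*-convergent nets in $A$, and then has three steps:
\begin{itemize}
\item a lifting lemma, showing that the limit map stays surjective on continuous parts;
\item an interchange of strong* limits with integrals over $G$, by equicontinuity and Riemann sums;
\item a chase in a three-row diagram of crossed products and double duals, finished by \cite[Lemma 9.2.6]{BO}.
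\end{itemize}
An interchange by equicontinuity also underlies Fu's recent criterion for exactness of groups in terms of ultrapowers \cite{Fu}.

Our purpose is to give a simpler proof. In Section \ref{sec-reps} we restate half-exactness in terms of covariant representations. In Section \ref{sec-exact} we replace the algebra of nets by an algebra $C$ of functions on the space of all self-maps of the unit ball of $A''_c$. Evaluation at the identity map sends the generators of $C$ onto a total subset of $A''_c$, so nothing has to be lifted. The required norm inequality involves only finite sums, so no Riemann sums are needed. It is a closed condition on the point of evaluation, and it holds on a dense set. Exactness then follows by extending a representation from an ideal, with no diagram chase. We retain from \cite{BEW18} the use of Kaplansky's theorem and of smoothing by convolution; Remark \ref{credit} gives more precise credit. No result of \cite{BEW18} is used.

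\medskip

\noindent
{\bf Conventions:} The group $G$ is an arbitrary locally compact group with left Haar measure, and a \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$. If $G$ acts on a $C^*$-algebra $M$ by arbitrary automorphisms, the elements with norm continuous orbit map form a $G$-algebra $M_c$. Every equivariant $*$-homomorphism from a $G$-algebra to $M$ takes values in $M_c$. For $a\in A$ and $f\in C_c(G)$ we write $a\otimes f$ for the function $g\mapsto f(g)a$.

In a covariant representation $(\pi,u)$, the unitary representation $u$ is strongly continuous; the pair is called \emph{nondegenerate} if $\pi$ is. We use the following textbook facts from \cite[Chapters 1 and 2]{Wil} and \cite[Chapters II and III]{Tak}.
\begin{itemize}
\item The elements $a\otimes f$ span an $L^1$-dense subspace of $C_c(G,A)$. The integrated form $\pi\rtimes u$ is $L^1$-contractive and sends $a\otimes f$ to $\pi(a)u(f)$, where $u(f)=\int_G f(g)u_g\,dg$.
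\item Every nondegenerate representation of $A\rtimes_{\max}G$, and hence of $A\rtimes_\mu G$, is the integrated form of a nondegenerate pair $(\pi,u)$. One recovers $\pi(a)$ and $u(f)$ by extending the representation to multipliers, so they lie in the double commutant of its range.
\item If $\pi$ is a nondegenerate representation of $A$, the unit ball of $\pi(A)$ is strong*-dense in that of $\pi(A)''$ (Kaplansky's theorem). Moreover, $\pi$ extends uniquely to a normal surjection $\pi^{**}:A^{**}\to\pi(A)''$.
\end{itemize}

\section{Half-exactness and covariant representations}\label{sec-reps}

From now on we fix a crossed-product functor $\rtimes_\mu$ for $G$. The aim of this section is to express half-exactness as a property of the representations that $\rtimes_\mu$ admits.

\begin{definition}
A covariant representation $(\pi,u)$ of a $G$-algebra $A$ is \emph{$\mu$-continuous} if $\pi\rtimes u$ extends to a representation of $A\rtimes_\mu G$.
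\end{definition}

By $L^1$-density of elementary tensors, $(\pi,u)$ is $\mu$-continuous if and only if
\begin{equation}\label{test}
\Big\|\sum_{k=1}^n\pi(a_k)u(f_k)\Big\|\leq\Big\|\sum_{k=1}^n a_k\otimes f_k\Big\|_\mu
\end{equation}
for all $a_1,\dots,a_n\in A$ and $f_1,\dots,f_n\in C_c(G)$. If $(\pi,u)$ is $\mu$-continuous, then by functoriality so is $(\pi\circ\phi,u)$ for every equivariant $*$-homomorphism $\phi:C\to A$. Half-exactness is the converse for surjections.

\begin{lemma}\label{quot}
The functor $\rtimes_\mu$ is half-exact if and only if the following holds: whenever $q:C\to A$ is an equivariant surjection and $(\pi,u)$ is a nondegenerate covariant representation of $A$ such that $(\pi\circ q,u)$ is $\mu$-continuous, the pair $(\pi,u)$ is itself $\mu$-continuous.
\end{lemma}

\begin{proof}
Given $q$, put $J=\ker q$ and let $N$ be the closure of $C_c(G,J)$ in $C\rtimes_\mu G$. The map $q\rtimes G$ is onto and vanishes on the ideal $N$. Thus half-exactness says that $\ker(q\rtimes G)\subseteq N$ for every $q$.

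Suppose that this inclusion holds and that $(\pi\circ q,u)$ is $\mu$-continuous. Then $(\pi\circ q)\rtimes u$ vanishes on $N$, so it factors through a representation of $A\rtimes_\mu G$. The latter sends $a\otimes f$ to $\pi(a)u(f)$, which gives \eqref{test}.

Conversely, choose a nondegenerate representation $\rho\rtimes u$ of $C\rtimes_\mu G$ with kernel $N$. Then $\rho(J)u(f)=0$ for all $f\in C_c(G)$, so $\rho(J)=0$ and $\rho=\pi\circ q$ for some $\pi$. By hypothesis $(\pi,u)$ is $\mu$-continuous. Hence $\rho\rtimes u$ factors through $q\rtimes G$, and $\ker(q\rtimes G)\subseteq N$.
\end{proof}

\section{Double commutants and exactness}\label{sec-exact}

We now show that, for a half-exact functor, $\mu$-continuity passes to the double commutant. The theorem will follow quickly from this.

\begin{proposition}\label{key}
Assume that $\rtimes_\mu$ is half-exact. Let $(\pi,u)$ and $(\sigma,u)$ be covariant representations of $G$-algebras $A$ and $B$ on the same Hilbert space $H$, with $\pi$ nondegenerate and $\sigma(B)\subseteq\pi(A)''$. If $(\pi,u)$ is $\mu$-continuous, then so is $(\sigma,u)$.
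\end{proposition}

\begin{proof}
Let $D$ be the continuous part of $\pi(A)''$ for the action $\Ad u$. It contains $\pi(A)$ and $\sigma(B)$, so by functoriality it suffices to show that $(\id_D,u)$ is $\mu$-continuous. We know from Lemma \ref{quot} that $(\id_{\pi(A)},u)$ is $\mu$-continuous.

Give the closed unit ball $X$ of $D$ the strong* topology, and give the set $\Omega=X^X$ of all maps $s:X\to X$ the product topology. By Kaplansky's theorem, the subset
$$\Omega_0:=\{s\in\Omega\mid s(X)\subseteq\pi(A)\}$$
is dense. For $f\in C_c(G)$ and $y\in D$ put $f*y:=\int_G f(g)u_gyu_g^*\,dg\in D$. Let $C$ be the $C^*$-subalgebra of $\ell^\infty(\Omega,D)$ generated by the functions
$$c_{f,x}(s):=f*s(x)\qquad(f\in C_c(G),\ x\in X),$$
and let $\ev_s:C\to D$ be evaluation at $s$. This algebra has three properties.

\smallskip
(a) \emph{With the pointwise action, $C$ is a $G$-algebra, and each $\ev_s$ is equivariant.} Indeed, $g\cdot c_{f,x}=c_{\lambda_gf,x}$, where $\lambda$ is left translation, and $\|c_{\lambda_gf,x}-c_{f,x}\|\leq\|\lambda_gf-f\|_1\to0$ as $g\to e$.

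\smallskip
(b) \emph{We have $\ev_s(C)\subseteq\pi(A)$ for $s\in\Omega_0$, and $\ev_{\id}(C)=D$.} The first claim is clear on generators. For the second, the $C^*$-algebra $\ev_{\id}(C)$ contains every $f*x$, and $f*x\to x$ in norm as $f$ runs through an approximate identity.

\smallskip
(c) \emph{Every $c\in C$ is strong*-continuous on $\Omega$.} The bounded strong*-continuous functions form a $C^*$-algebra, so it is enough to see that $y\mapsto f*y$ is strong*-continuous on $X$. If $y_i\to y$ in $X$ and $\xi\in H$, then
$$\|(f*y_i-f*y)\xi\|\leq\|f\|_1\sup_{g\in\supp f}\|(y_i-y)u_g^*\xi\|\to0,$$
because a bounded strongly convergent net converges uniformly on compact subsets of $H$. The same holds for adjoints, as $(f*y)^*=\bar f*y^*$.

\smallskip
Now fix $c_1,\dots,c_n\in C$ and $f_1,\dots,f_n\in C_c(G)$, and consider the inequality
$$\Big\|\sum_{k=1}^n c_k(s)u(f_k)\Big\|\leq\Big\|\sum_{k=1}^n c_k\otimes f_k\Big\|_\mu,$$
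where the norm on the right is that of $C\rtimes_\mu G$. It holds for $s\in\Omega_0$, by functoriality applied to $\ev_s:C\to\pi(A)$. The set of $s$ for which it holds is closed, by (c) and because closed balls in $\B(H)$ are strongly closed. Hence it holds for $s=\id$, so $(\ev_{\id},u)$ is $\mu$-continuous by \eqref{test}. As $\ev_{\id}$ maps onto $D$, Lemma \ref{quot} shows that $(\id_D,u)$ is $\mu$-continuous.
\end{proof}

To state the theorem precisely, write $\iota\rtimes v$ for the universal representation of $A\rtimes_\mu G$, and identify the double commutant of its range with $(A\rtimes_\mu G)^{**}$. By normality, $\iota^{**}:A^{**}\to\iota(A)''\subseteq(A\rtimes_\mu G)^{**}$ intertwines the double dual action with $\Ad v$. Thus $(\iota^{**},v)$ restricts to a covariant representation of $A^{**}_c$.

\begin{theorem}\label{main}
For any locally compact group $G$ and any crossed-product functor $\rtimes_\mu$ for $G$, the following are equivalent:
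\begin{enumerate}
\item $\rtimes_\mu$ is half-exact;
\item for every $G$-algebra $A$ and every faithful nondegenerate representation $\pi\rtimes u$ of $A\rtimes_\mu G$, with $A'':=\pi(A)''$, the integrated form of $(\id_{A''_c},u)$ extends to a $*$-homomorphism
$$A''_c\rtimes_\mu G\to(A\rtimes_\mu G)'';$$
\item for every $G$-algebra $A$, the integrated form of $(\iota^{**},v)$ extends to a $*$-homomorphism
$$A^{**}_c\rtimes_\mu G\to(A\rtimes_\mu G)^{**};$$
\item $\rtimes_\mu$ is exact;
\item whenever $(\pi,u)$ is a nondegenerate $\mu$-continuous representation of a $G$-algebra $A$, every covariant representation $(\sigma,u)$ of a $G$-algebra $B$ with $\sigma(B)\subseteq\pi(A)''$ is $\mu$-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (4) $\Rightarrow$ (1) is immediate, and (1) $\Rightarrow$ (5) is Proposition \ref{key}.

(5) $\Rightarrow$ (4). Since $\pi\circ q$ and $\pi$ have the same range when $q$ is onto, (5) and Lemma \ref{quot} give half-exactness. It remains to show that $J\rtimes_\mu G\to C\rtimes_\mu G$ is injective for an invariant ideal $J$ of a $G$-algebra $C$. Let $\pi\rtimes u$ be a faithful nondegenerate representation of $J\rtimes_\mu G$. The canonical extension $\sigma$ of $\pi$ to $C$, determined by $\sigma(c)\pi(j)=\pi(cj)$, is covariant for $u$ and takes values in $\pi(J)''$. By (5), $\sigma\rtimes u$ is defined on $C\rtimes_\mu G$. Its composition with $J\rtimes_\mu G\to C\rtimes_\mu G$ is the faithful representation $\pi\rtimes u$, which proves injectivity.

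(5) $\Rightarrow$ (2). Take $\sigma=\id_{A''_c}$. The resulting representation has range in $(A\rtimes_\mu G)''$, since this algebra contains $A''$ and all $u(f)$.

(2) $\Rightarrow$ (3). Apply (2) to $\iota\rtimes v$, and precompose with the descent of $\iota^{**}:A^{**}_c\to A''_c$.

(3) $\Rightarrow$ (5). Let $(\pi,u)$ and $(\sigma,u)$ be as in (5), and let $\Pi$ be the normal extension of $\pi\rtimes u$ to $(A\rtimes_\mu G)^{**}$. Then $\Pi(v(f))=u(f)$ and $\Pi\circ\iota=\pi$, so $\Pi\circ\iota^{**}=\pi^{**}$ by normality. Composing the map in (3) with $\Pi$ therefore shows that the representation $(\pi^{**},u)$ of $A^{**}_c$ is $\mu$-continuous.

The kernel of $\pi^{**}$ is an invariant weak*-closed ideal, so it equals $(1-z)A^{**}$ for an invariant central projection $z$. Hence $\pi^{**}$ restricts to an equivariant isomorphism $zA^{**}\to\pi(A)''$. Composing $\sigma$ with its inverse gives an equivariant $*$-homomorphism $\phi:B\to A^{**}_c$ with $\sigma=\pi^{**}\circ\phi$. So $(\sigma,u)$ is $\mu$-continuous by functoriality.
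\end{proof}

\begin{remark}\label{credit}
Combining Kaplansky's theorem with passage to a quotient goes back to the arguments in \cite[Proposition 9.2.7]{BO} and \cite{Mat}. The use of convolution, and the estimate in (c), come from the proofs of \cite[Proposition 2.4 and Lemma 3.2]{BEW18}. The splitting of the double dual is also used in \cite{BEW18}, and the test for injectivity in (5) $\Rightarrow$ (4) appears in \cite{BEW16}.

Our algebra $C$ behaves like a free $G$-algebra on the set $X$: each choice $s$ of values for the variables defines an equivariant homomorphism $\ev_s$. For discrete groups, free $G$-algebras were used in \cite[Section 5]{BEW18} to compute the smallest exact functor, following a suggestion of Ozawa. Approximating a representation of a free object by approximating its generators is the idea behind Choi's proof that the full group $C^*$-algebra of $F_2$ is residually finite-dimensional \cite{Choi}.
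\end{remark}

\begin{remark}
The map $\iota^{**}$ can fail to be injective when $G$ is not discrete \cite{BEW21}. The proof above does not require it to be injective.
\end{remark}

Recall that $G$ is called exact if $\rtimes_r$ is an exact functor. Specializing Theorem \ref{main} gives the following.

\begin{corollary}
A locally compact group $G$ is exact if and only if, for every nondegenerate representation $\pi\rtimes u$ of a reduced crossed product $A\rtimes_rG$, every covariant representation $(\sigma,u)$ of a $G$-algebra $B$ with $\sigma(B)\subseteq\pi(A)''$ integrates to $B\rtimes_rG$. \qed
\end{corollary}

\section{A question}

Proposition \ref{key} changes the coefficient algebra while keeping the unitary representation fixed. Morita compatibility in the sense of \cite{BGW} concerns changing both.

\begin{question}
Can a similar argument decide whether the smallest exact crossed-product functor is Morita compatible?
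\medskip

Morita compatibility was asserted in \cite[Section 4]{BEW18}, and the assertion was withdrawn in \cite{BEW21}. It is not part of Theorem \ref{main}, and we make no claim about it here.
\end{question}

\end{document}
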